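# A short proof of the near-optimal bounds for testing histograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne, Diakonikolas, Kane and Liu showed that testing whether a distribution on $[n]$ is a $k$-histogram takes $\widetilde\Theta(\sqrt{nk}/\varepsilon+k/\varepsilon^2+\sqrt n/\varepsilon^2)$ samples. We give a short, self-contained proof of both bounds. The tester is one greedy pass followed by one $\chi^2$ test, and it saves the $\log(1/\varepsilon)$ factors of the original. The lower bound follows from Lagrange interpolation and one identity for Poisson mixtures.

## 1. Introduction

Let $n\ge2$. A vector in $\mathbb R^n$ is *$k$-piece* if $[n]$ can be partitioned into at most $k$ intervals on each of which it is constant. The set $\mathcal H_k$ of *$k$-histograms* consists of the $k$-piece probability vectors. Write $\|\cdot\|$ for the $\ell_1$ norm, and put
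$$\mathrm{TV}(p,h)=\tfrac12\|p-h\|,\qquad d(p)=\min_{h\in\mathcal H_k}\mathrm{TV}(p,h).$$
A *tester* receives independent samples from an unknown distribution $p$. With probability at least $2/3$, it must accept if $p\in\mathcal H_k$ and reject if $d(p)\ge\varepsilon$. Let $m^*$ be the least number of samples for which a tester exists.

### Previous results

Indyk, Levi and Rubinfeld [ILR] gave a tester using $\widetilde O(\sqrt{nk}/\varepsilon^5)$ samples, which was improved to $\widetilde O(\sqrt{nk}/\varepsilon^3)$ in [CDGR]. Canonne [C], building on Paninski [P], proved a lower bound of $\widetilde\Omega(\sqrt n/\varepsilon^2+k/\varepsilon)$.

The best known result is the main theorem of Canonne, Diakonikolas, Kane and Liu [CDKL]:
$$m^*=\widetilde\Theta\Big(\frac{\sqrt{nk}}{\varepsilon}+\frac{k}{\varepsilon^2}+\frac{\sqrt n}{\varepsilon^2}\Big),$$
with a tester whose running time is polynomial in its sample size. I know of no other proof of this theorem.

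### Results

**Theorem 1.** For all $1\le k\le n$ and $0<\varepsilon<1$, there is a tester that uses
$$m=O\Big(\Big(\frac{\sqrt{nk}}{\varepsilon}+\frac{k}{\varepsilon^2}\Big)\log n+\frac{\sqrt n}{\varepsilon^2}\Big)$$
samples and $O(m+n^2)=\mathrm{poly}(m)$ arithmetic operations.

**Theorem 2.** Let
$$M=\frac{\sqrt{nk}}{\varepsilon\log n}+\frac{k}{\varepsilon^2\log^3 n}+\frac{\sqrt n}{\varepsilon^2}.$$

- **(a)** If $0<\gamma<1$, $k\le(1-\gamma)n$ and $\varepsilon\le\gamma^2/100$, then $m^*=\Omega(\gamma^8M)$.
- **(b)** For every $\varepsilon_0<1$ there is $\kappa>0$ such that $m^*=\Omega_{\varepsilon_0}(M)$ whenever $n$ is large enough, $k\le\kappa n$ and $\varepsilon\le\varepsilon_0$. For $\varepsilon_0=1/10$ one can take $\kappa=1/10$.

*The parameter range.* The lower bound in [CDKL] is stated for all $k\le n$ and $\varepsilon<1$, but some restriction is necessary. For example, when $k=n$ every distribution is a $k$-histogram and no samples are needed. Their proof takes $n$ large and $\varepsilon<1/10$, and its distance estimate $(n/10-k)\varepsilon/n$ needs $k<n/10$. Theorem 2 covers that whole range, with the same logarithmic factors as their lower-bound proposition. It also allows either $k/n$ or $\varepsilon$ to be any constant below 1. I do not locate the exact boundary at which the problem becomes trivial.

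### What is new

**Upper bound.** The tester of [CDKL] learns $p$ in $\chi^2$ divergence only on part of the domain. It finds that part through $O(\log(1/\varepsilon))$ rounds of equal-mass partitioning, median estimation and sieving of bad intervals. It then runs a dynamic program and a $\chi^2$ test.

We show that nothing has to be discarded. After mixing with the uniform distribution, any $k$-piece vector that agrees with the interval counts is $\chi^2$-close on the *whole* domain (Lemma 3). One greedy pass finds such a vector. This removes the partitioning, the medians, the sieve, the iteration and the dynamic program.

**Lower bound.** The proof in [CDKL] estimates roots and derivatives of Chebyshev polynomials. It treats two parameter regimes with two imported lemmas, and cites a third result for the term $\sqrt n/\varepsilon^2$. We also match moments, but obtain them from one interpolation formula. All three terms then follow from a single identity, with no split into regimes.

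**Borrowed ideas.** Testing by learning, the statistic $Z$ and Lemma 5 come from [ADK]. Mixing with the uniform distribution, examining all subintervals, and hiding noise behind rare heavy points come from [CDKL]. Greedy cutting is used in [ILR]. Fitting the fewest pieces subject to constraints at all scales is the idea behind [FMS, LMSW]. Moment matching for Poisson mixtures follows [V, WY], and Lemma 7 appears in [H]. Using squares and one extra point as interpolation nodes is adapted from Špalek [S]. Beyond textbook probability, everything we use is proved below.

### Conventions

Write $x(I)=\sum_{i\in I}x_i$. For a nonzero vector $x\ge0$, write $\bar x=x/\|x\|$. Both $\bar x$ and $\bar y$ are within $\ell_1$ distance $\|x-y\|/\|y\|$ of $x/\|y\|$, so
$$\mathrm{TV}(\bar x,\bar y)\le\|x-y\|/\|y\|.\tag{1}$$
We use Poissonization: drawing $\mathrm{Poi}(\lambda\|x\|)$ samples from $\bar x$ is equivalent to observing independent counts $N_i\sim\mathrm{Poi}(\lambda x_i)$.

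## 2. The tester

Let $r_i=\frac12(p_i+\frac1n)$. To sample from $r$, replace each sample of $p$ by a uniform point with probability $1/2$. For a large absolute constant $C$, put
$$t=\sqrt{\ln(20n^2)},\qquad m_1=Ct^2\Big(\frac{k}{\varepsilon^2}+\frac{\sqrt{nk}}{\varepsilon}\Big),\qquad m_2=\frac{C\sqrt n}{\varepsilon^2}.$$

> **Step 1 (fit).** Draw counts $N_i\sim\mathrm{Poi}(m_1r_i)$. Say that a height $c\ge\frac1{2n}$ *fits* an interval $J$ if
> $$\big|\sqrt{N(I)}-\sqrt{m_1c|I|}\big|\le t\quad\text{for every interval }I\subseteq J.$$
> Repeatedly take the longest prefix of the uncovered part of $[n]$ that some height fits, and set $q$ equal to such a height on it. Reject if $k$ rounds do not cover $[n]$.
>
> **Step 2 (check).** Draw fresh counts $N'_i\sim\mathrm{Poi}(m_2r_i)$. Accept if and only if
> $$Z:=\sum_i\frac{(N'_i-m_2q_i)^2-N'_i}{m_2^2\,q_i}\le\frac{\varepsilon^2}{10}.$$

If Step 1 does not reject, then $q$ is $k$-piece and all $q_i\ge\frac1{2n}$. Its entries need not sum to 1. Put
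$$D=\sum_i\frac{(r_i-q_i)^2}{q_i}.$$

**Lemma 3.** If $p\in\mathcal H_k$, then with probability at least $0.9$, Step 1 does not reject and $D\le\varepsilon^2/24$.

*Proof.* By the Chernoff bound, the tail of $\mathrm{Poi}(\mu)$ beyond a point $x\ge0$, on either side of $\mu$, has probability at most $\exp(-(x\ln(x/\mu)-x+\mu))$. Since $\ln(x/\mu)\ge2(1-\sqrt{\mu/x})$, this is at most $\exp(-(\sqrt x-\sqrt\mu)^2)$. So with probability at least $1-2n^2e^{-t^2}=0.9$,
$$\big|\sqrt{N(I)}-\sqrt{m_1r(I)}\big|\le t\quad\text{for every interval }I.$$
Assume this event. The vector $r$ is $k$-piece, and its height on each piece fits every subinterval of that piece. By induction, the first $j$ greedy rounds cover the first $j$ pieces of $r$. Hence Step 1 does not reject.

The breakpoints of $r$ and $q$ cut $[n]$ into at most $2k$ intervals on which both are constant. On each such interval $I$, the triangle inequality gives
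$$\big|\sqrt{r(I)}-\sqrt{q(I)}\big|\le\eta:=2t/\sqrt{m_1}.$$
Since $q(I)\ge\frac1{2n}$, the contribution of $I$ to $D$ is
$$\frac{(r(I)-q(I))^2}{q(I)}\le\frac{\eta^2\big(2\sqrt{q(I)}+\eta\big)^2}{q(I)}\le8\eta^2+4n\eta^4.$$
Our choice of $m_1$ gives $\eta^2\le\frac4C\min(\varepsilon^2/k,\ \varepsilon/\sqrt{nk})$. Therefore
$$D\le16k\eta^2+8nk\eta^4\le\Big(\frac{64}{C}+\frac{128}{C^2}\Big)\varepsilon^2\le\frac{\varepsilon^2}{24}.\qquad\blacksquare$$

**Lemma 4.** If $d(p)\ge\varepsilon$ and Step 1 does not reject, then $D\ge\varepsilon^2/6$.

*Proof.* The vector $g_i=2q_i-1/n$ is nonnegative and $k$-piece. So $\|p-g\|\ge\varepsilon$, by (1) if $g\ne0$ and trivially if $g=0$. Thus $\Delta:=\|r-q\|=\frac12\|p-g\|\ge\varepsilon/2$. By Cauchy–Schwarz, $\Delta^2\le D\|q\|\le D(1+\Delta)$. Hence $D\ge\Delta^2/(1+\Delta)\ge\varepsilon^2/6$. $\blacksquare$

**Lemma 5.** Fix $q$ and let $T=\max(D,\varepsilon^2)$. Then $|Z-D|\le T/24$ with probability at least $0.9$.

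*Proof.* For $N\sim\mathrm{Poi}(\mu)$, the variable $(N-c)^2-N$ has mean $(\mu-c)^2$ and variance $2\mu^2+4\mu(\mu-c)^2$. So $\mathbb EZ=D$. Since $1/q_i\le2n$,
$$R^2:=\sum_i\frac{r_i^2}{q_i^2}\le2n+2\sum_i\frac{(r_i-q_i)^2}{q_i^2}\le2n+4nD\le6n\Big(\frac T{\varepsilon^2}\Big)^2.$$
Thus $R/m_2\le3T/C$. Using $r_i/q_i\le R$, we get
$$\operatorname{Var}Z=\frac{2R^2}{m_2^2}+\frac4{m_2}\sum_i\frac{r_i}{q_i}\cdot\frac{(r_i-q_i)^2}{q_i}\le\frac{2R^2}{m_2^2}+\frac{4RD}{m_2}\le\Big(\frac{18}{C^2}+\frac{12}{C}\Big)T^2.$$
Apply Chebyshev's inequality. $\blacksquare$

**Proof of Theorem 1.** If $p\in\mathcal H_k$, then with probability at least $0.8$ we reach Step 2 and find $Z\le\varepsilon^2/12$, so we accept.

If $d(p)\ge\varepsilon$ and we reach Step 2, then $T\le6D$. With probability at least $0.9$ we find $Z\ge3D/4\ge\varepsilon^2/8$, so we reject.

To make the sample size deterministic, stop if more than $10(m_1+m_2)$ samples are requested. This adds at most $0.1$ to the error, which stays below $1/3$.

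For the running time, note that each interval $I$ confines the height $c$ to an explicit real interval. Grow the current prefix one point at a time, maintaining the intersection of these constraints, and cut just before it becomes empty. There are at most $n+k$ attempts to add a point, and each adds at most $n$ constraints. The total cost is $O(m+n^2)$, and $m\ge\sqrt n$. $\blacksquare$

## 3. The lower bound

### 3.1 Two lemmas

The first lemma says that rare spikes can give a constant and a noisy variable the same moments.

**Lemma 6.** Let $U\in[0,1]$ be a random variable, let $0<a\le1$, and let $L\ge1$ be an integer. There are random variables $X,Y\in[0,4L^2/a]$, defined jointly with $U$, that have the same first $L$ moments and satisfy
$$\Pr[X\ne\mathbb EU]\le4a^2,\qquad \mathbb E|Y-U|\le8a.\tag{2}$$

*Proof.* Let $S=\{1\}\cup\{4j^2:1\le j\le L\}$, so that $\sum_{s\in S}1/s\le3/2$. Let $(\ell_s)$ be the Lagrange basis for the nodes $S\cup\{0\}$, and put
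$$w_s=\mathbb E\,\ell_s(aU)-\ell_s(a\,\mathbb EU).$$
Every polynomial $f$ of degree at most $L$ equals $\sum_sf(s)\ell_s$, so
$$\mathbb Ef(aU)-f(a\,\mathbb EU)=\sum_{s\in S\cup\{0\}}w_sf(s).\tag{3}$$

*The weights are small.* For $s\in S$,
$$\ell_s(x)=\pm\frac{x}{s\,\Pi_s}\prod_{s'\in S\setminus\{s\}}\Big(1-\frac x{s'}\Big),\qquad\text{where}\quad\Pi_s=\prod_{s'\in S\setminus\{s\}}\Big|1-\frac s{s'}\Big|.$$
We claim that $\Pi_s\ge s/3$. First, $\Pi_1\ge1-\sum_j1/(4j^2)\ge1/2$. For $s=4j^2$,
$$\Pi_s=(s-1)\prod_{i\le L,\ i\ne j}\frac{|i-j|\,(i+j)}{i^2}=(s-1)\,\frac{(L-j)!\,(L+j)!}{2\,(L!)^2}\ge\frac{s-1}2\ge\frac s3.$$
On $[0,1]$, the affine factors $x$ and $1-x/s'$ lie in $[0,1]$, and their absolute slopes sum to at most $5/2$. The product rule gives $|\ell_s''|\le(5/2)^2\cdot3/s^2\le20/s^2$ there. Taylor expansion about $a\,\mathbb EU$ then gives $|w_s|\le10\operatorname{Var}(aU)/s^2\le5a^2/(2s^2)$. Hence
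$$\sum_{s\in S}s\,|w_s|\le4a^2.\tag{4}$$

*Split the weights by sign.* Write $w_s=w_s^+-w_s^-$ for the positive and negative parts. Taking $f=1$ in (3) shows that $\sum w_s^+=\sum w_s^-=:\delta$. The weight $w_0$ contributes to at most one of these two sums, so (4) gives $\delta\le4a^2$.

Let $X=\mathbb EU$ with probability $1/(1+\delta)$, and $X=s/a$ with probability $w_s^+/(1+\delta)$. Using randomness independent of $U$, let $Y=U$ with probability $1/(1+\delta)$, and $Y=s/a$ with probability $w_s^-/(1+\delta)$.

Then (3) says that $\mathbb Ef(aX)=\mathbb Ef(aY)$, so the moments match. Finally, $\Pr[X\ne\mathbb EU]\le\delta$, and
$$\mathbb E|Y-U|\le\sum_sw_s^-\,(s/a+1)\le4a+\delta\le8a.\qquad\blacksquare$$

For a bounded random variable $A\ge0$, let $\pi_A(i)=\mathbb E[e^{-A}A^i/i!]$ be the law of a Poisson variable with random mean $A$.

**Lemma 7.** For bounded random variables $A,B\ge0$ and any constant $z>0$,
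$$\|\pi_A-\pi_B\|^2\le\sum_{i\ge0}\frac{(\pi_A(i)-\pi_B(i))^2}{\pi_z(i)}=\sum_{j\ge0}\frac{\big(\mathbb E(A-z)^j-\mathbb E(B-z)^j\big)^2}{j!\,z^j}.$$

*Proof.* The inequality is Cauchy–Schwarz. For constants $x,y\ge0$,
$$\sum_i\frac{\pi_x(i)\pi_y(i)}{\pi_z(i)}=e^{(x-z)(y-z)/z}=\sum_j\frac{(x-z)^j(y-z)^j}{j!\,z^j}.$$
Integrate in both $x$ and $y$ against the signed measure $\mathrm{law}(A)-\mathrm{law}(B)$. $\blacksquare$

### 3.2 All three terms

**Proposition 8.** Let $U_1,\dots,U_n$ be independent copies of a random variable $U\in[0,1]$. Let $\theta>0$ and $0<a\le\frac1{20}\sqrt{k/n}$, and put $u_i=1+\theta U_i$. Suppose that $d(\bar u)>\varepsilon+100a\theta$ with probability at least $1/3$. Then
$$m^*=\Omega\Big(\frac{na}{\theta\log n}+\frac{na^2}{\theta^2\log^3n}+\frac{\sqrt n}{\theta^2}\Big),$$
with an absolute implied constant.

*Proof.* Both histograms and $\varepsilon$-far distributions exist, so $m^*\ge1$. Let $\lambda=Km^*/n$ for a large absolute constant $K$. If all entries of a vector $v$ are at least 1, independent counts $\mathrm{Poi}(\lambda v_i)$ supply a Poisson number of samples from $\bar v$, with mean at least $Km^*$. Taking the majority of a constant number of runs of an optimal tester gives a test on these counts. Its error is at most $0.01$ whenever $\bar v\in\mathcal H_k$ or $d(\bar v)\ge\varepsilon$.

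Let $X,Y\ge0$ be any bounded variables satisfying (2). From independent copies $(X_i,Y_i,U_i)$, form $x_i=1+\theta X_i$ and $y_i=1+\theta Y_i$. Markov's inequality gives two facts.

- With probability at least $1-8a^2n/k\ge0.98$, fewer than $k/2$ of the $X_i$ differ from $\mathbb EU$. In that case $\bar x\in\mathcal H_k$.
- With probability at least $0.92$, we have $\|y-u\|/n\le100a\theta$. By (1) and the hypothesis, $d(\bar y)>\varepsilon$ with probability at least $1/3-0.08>1/4$.

The counts from $x$ and $y$ have laws $P^{\otimes n}$ and $Q^{\otimes n}$, where $P=\pi_{\lambda(1+\theta X)}$ and $Q=\pi_{\lambda(1+\theta Y)}$. The test rejects with probability at most $0.03$ under the first law and at least $0.24$ under the second. So
$$\|P^{\otimes n}-Q^{\otimes n}\|>0.4.\tag{5}$$
We apply (5) to two pairs $(X,Y)$.

*The pair from Lemma 6.* Take $L=\lceil2\log_2(10n)\rceil$, and put
$$\Lambda=4\theta L^2/a,\qquad z=\lambda(1+\Lambda),\qquad \xi=\lambda\Lambda^2/(1+\Lambda).$$
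Both Poisson means lie in $[z-\lambda\Lambda,z]$, and their first $L$ moments agree. If $\xi\le L/6$, then Lemma 7 and $j!\ge(j/e)^j$ give
$$\|P-Q\|^2\le\sum_{j>L}\frac{\xi^j}{j!}\le\sum_{j>L}2^{-j}\le\frac1{(10n)^2}.$$
Then $\|P^{\otimes n}-Q^{\otimes n}\|\le n\|P-Q\|\le0.1$, contradicting (5). So $\xi>L/6$, which means
$$\lambda>\frac L6\Big(\frac1\Lambda+\frac1{\Lambda^2}\Big)=\frac a{24\,\theta L}+\frac{a^2}{96\,\theta^2L^3}.$$

*The pair $X=\mathbb EU$, $Y=U$.* Take $z=\lambda(1+\theta\,\mathbb EU)\ge\lambda$, so that $P=\pi_z$. The middle expression in Lemma 7 is now the divergence $\chi^2(Q\,\|\,P)$. If $\lambda\theta^2\le1/(10\sqrt n)$, it is at most
$$\sum_{j\ge2}\frac{(\lambda\theta^2)^j}{j!}\le\frac1{100n}.$$
Since $1+\chi^2$ is multiplicative over products, $\|P^{\otimes n}-Q^{\otimes n}\|^2\le e^{0.01}-1$, contradicting (5). So $\lambda>1/(10\sqrt n\,\theta^2)$.

As $m^*=\lambda n/K$, these two bounds on $\lambda$ prove the proposition. $\blacksquare$

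### 3.3 Random vectors are far from histograms

It remains to check the hypothesis of Proposition 8.

**Proof of Theorem 2(a).** Take $U$ uniform on $[0,1]$, and set
$$\theta=200\varepsilon/\gamma^2\le2,\qquad a=10^{-5}\gamma^2\sqrt{k/n}.$$
Call an index $i<n$ *close* if $|U_i-U_{i+1}|<\gamma/6$. Each index is close with probability at most $\gamma/3$. By Markov's inequality, with probability at least $1/3$ there are fewer than $\gamma n/2$ close indices. Assume this event.

Any $k$-piece vector $g$ has $g_i=g_{i+1}$ for at least $n-k\ge\gamma n$ indices $i$. At least $\gamma n/2$ of them are not close, and each of those satisfies
$$|u_i-g_i|+|u_{i+1}-g_{i+1}|\ge\theta\gamma/6.$$
Summing counts each coordinate at most twice, so $\|u-g\|\ge\theta\gamma^2n/24$. Since $\|u\|\le3n$,
$$d(\bar u)\ge\theta\gamma^2/144>1.2\,\varepsilon\ge\varepsilon+100a\theta.$$
Proposition 8 gives $m^*=\Omega(\gamma^8M)$. $\blacksquare$

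**Proof of Theorem 2(b).** Choose an integer $b\ge2$ large, then $\rho>0$ small, then $\kappa\in(0,1/2]$ small, so that
$$\beta:=\Big(1-\frac1b\Big)\Big((1-\rho)^{b-1}-\frac\kappa\rho\Big)>\varepsilon_0.$$
For $\varepsilon_0=1/10$, the choice $b=2$, $\rho=1/2$, $\kappa=1/10$ gives $\beta=0.15$. Part (a) with $\gamma=1/2$ covers $\varepsilon\le1/400$. Since $m^*$ is nonincreasing in $\varepsilon$, it suffices to treat $\varepsilon=\varepsilon_0$.

Take $U\sim\mathrm{Bernoulli}(\rho)$ and $v=(U_1,\dots,U_n)$. With probability $1-o(1)$, the vector $v$ has $(\rho+o(1))n$ ones and $(\rho(1-\rho)^{b-1}+o(1))n$ windows of length $b$ that read $10\cdots0$. This holds because both counts have variance $O(n)$.

These windows are disjoint, so any $h\in\mathcal H_k$ is constant on all but at most $\kappa n$ of them. Let $F$ be the set of first positions of the windows on which $h$ is constant, and let $\tau=\mathrm{TV}(\bar v,h)$. The other positions of those windows have $h$-mass $(b-1)h(F)$ and $\bar v$-mass zero, so $(b-1)h(F)\le\tau$. Therefore
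$$(1-\rho)^{b-1}-\frac\kappa\rho-o(1)\le\bar v(F)\le h(F)+\tau\le\frac b{b-1}\,\tau.$$
Thus $d(\bar v)\ge\beta-o(1)$. Applying (1) to $u$ and $\theta v$ gives $d(\bar u)\ge\beta-1/(\theta\rho)-o(1)$.

Take $a=\theta^{-2}\sqrt{k/n}$, where $\theta\ge5$ is a constant large enough that $\beta-1/(\theta\rho)>\varepsilon_0+100/\theta$. For large $n$, Proposition 8 applies and gives the claim. $\blacksquare$
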